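\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ML}{{\rm ML}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\Gr}{{\rm Gr}}

\begin{document}
\title[Maximum likelihood degree and realization spaces]{Maximum likelihood degree, matrices of bounded rank and realization spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ML_r(m,n)$ be the maximum likelihood degree of the variety of $m\times n$ matrices of rank at most $r$, where $m \le n$. For every $r$, we express this number in terms of the beta invariants and the realization spaces of the matroids of rank $r$ on $m+1$ elements. We deduce its exact asymptotic behaviour as $n \to \infty$. Then we obtain closed formulas, valid for all $n$, whenever $m\le 7$ and $(m,r)\neq(7,4)$.
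\end{abstract}

\maketitle

\section{Introduction}

The maximum likelihood degree (ML degree) of an algebraic statistical model is the number of complex critical points of its likelihood function for generic data. It was introduced by Catanese, Ho\c{s}ten, Khetan and Sturmfels \cite{CHKS,HKS}. In \cite{Huh}, Huh proved that the ML degree of a smooth closed subvariety of a torus is its signed Euler characteristic. For a singular variety, the index theorem of Franecki and Kapranov \cite{FK} shows that this Euler characteristic has to be weighted by the local Euler obstruction (see Budur and Wang \cite{BW}).

The basic singular example is the variety of $m\times n$ matrices of rank at most $r$, which is the Zariski closure of the mixture of $r$ independence models. We denote its ML degree by $\ML_r(m,n)$. In \cite{HRS}, Hauenstein, Rodriguez and Sturmfels computed a table of these numbers by numerical methods, finding for instance $\ML_3(5,5)=61326$. Their table raised the problem of determining $\ML_r(m,n)$ in general (see also \cite{HS}). Draisma and Rodriguez \cite{DR} proved the duality $\ML_r(m,n)=\ML_{m+1-r}(m,n)$, $m\le n$, conjectured in \cite{HRS}.

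The closest earlier work is that of Rodriguez and Wang \cite{RW}, who solved the case $r=2$ by means of the Euler obstruction. They gave a recursion which, for each $m$, expresses $\ML_2(m,n)$ as a sum of exponentials in $n$. By duality this also covers $r=m-1$. To our knowledge, no formula was known for any pair $(m,r)$ with $3\le r\le m-2$.

In this work we treat all ranks. We show that, for $1\le r\le m\le n$,
$$\ML_r(m,n)=(-1)^{(r-1)(m-r)}\sum_M \chi(R_M)\,\beta(M)^{n+1},$$
where $M$ runs over the connected matroids of rank $r$ on $\{1,\ldots,m+1\}$, $R_M$ is the complex realization space of $M$ and $\beta(M)$ is Crapo's beta invariant. The coefficients $\chi(R_M)$ do not depend on $n$. They are topological invariants, and we do not give a combinatorial rule for them in general. However, we will see that the ML degrees determine the Euler characteristic of the space $X(r,m+1)$ of $m+1$ points in general position in $\PP^{r-1}$. So any formula for $\ML_r(m,n)$ must compute this number, which counts the solutions of the scattering equations of Cachazo, Early, Guevara and Mizera \cite{CEGM} and for which no general expression is known (see \cite{ABFKST}).

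Section 2 collects the facts that we need on the Euler obstruction and on matroids.

In Section 3 we prove the formula above (Theorem \ref{Main}). It contains the duality theorem and the rank two case. We also evaluate its right-hand side for $n<m$ (Corollary \ref{Reciprocity}), which gives linear relations between the coefficients.

In Section 4 we fix $m$ and $r$ and find the asymptotic behaviour of $\ML_r(m,n)$ (Theorem \ref{Asymptotic}).

Section 5 is devoted to rank three. We give closed formulas for $m=5$, $6$ and $7$ (Theorems \ref{FiveSix} and \ref{Seven}). In particular, we prove the value $61326$ without numerical computation.

\section{Prerequisites on Euler characteristics and matroids}

All varieties are complex algebraic. For such spaces the Euler characteristic $\chi$ agrees with the Euler characteristic with compact supports, and so it is additive. We set $\binom{a}{b}=0$ if $b<0$ or $b>a$.

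\subsection{Constructible functions}
Let $\alpha=\sum_i n_i{\bf 1}_{Y_i}$ be a constructible function on a variety $Y$, the $Y_i$ being locally closed subvarieties. We write $\chi(Y,\alpha)=\sum_i n_i\chi(Y_i)$. The following result can be found in \cite{M,Vi}.

\begin{theorem}[Fubini's theorem]
Let $f:Z\to Y$ be a morphism of varieties. Then the function $\alpha(y)=\chi(f^{-1}(y))$ is constructible and $\chi(Z)=\chi(Y,\alpha)$.
\end{theorem}

\subsection{The Euler obstruction and the ML degree}
Let $X\subset(\C^*)^N$ be a closed irreducible subvariety of dimension $d$. The pairs $(p,u)\in X_{\rm reg}\times\C^N$ such that $p$ is a critical point of $\sum_i u_i\log p_i$ on $X_{\rm reg}$ form a vector bundle of rank $N-d$ over $X_{\rm reg}$. Hence, for generic $u$, these critical points are non-degenerate and finite in number. Their number is the ML degree $\ML(X)$.

We denote by $\Eu_X$ the local Euler obstruction of MacPherson \cite{M}. It is a constructible function, equal to $1$ on $X_{\rm reg}$. It depends only on the analytic germ of $X$ and is unchanged by taking the product with a smooth variety. The integer $\chi(X,\Eu_X)$ is the global Euler obstruction of Seade, Tib\u{a}r and Verjovsky \cite{STV}.

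\begin{theorem}[\cite{FK,BW}]\label{Index}
We have $\ML(X)=(-1)^d\chi(X,\Eu_X)$.
\end{theorem}

The local Euler obstruction of determinantal varieties was computed by Gaffney, Grulha and Ruas, and by Zhang.

\begin{theorem}[\cite{GGR,Zh}]\label{EuDet}
Let $0\le k\le r\le m\le n$. The local Euler obstruction of the variety of $m\times n$ matrices of rank at most $r$, at a matrix of rank $k$, is $\binom{m-k}{r-k}$.
\end{theorem}

\begin{definition}
{\rm Let $\Delta$ be the set of matrices in $(\C^*)^{m\times n}$ whose entries add up to $1$. For $1\le r\le\min(m,n)$, we set
$$X_r=\{P\in\Delta \mid {\rm rank}\,P\le r\} \quad\hbox{and}\quad \ML_r(m,n)=\ML(X_r).$$}
\end{definition}

This is the ML degree studied in \cite{HRS,RW}. It is symmetric in $m$ and $n$. The map $(t,P)\mapsto tP$ identifies $\C^*\times X_r$ with a non-empty open subset of the determinantal variety. Therefore $X_r$ is irreducible of dimension
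$$d_r=r(m+n-r)-1,$$
and its local Euler obstruction is given by Theorem \ref{EuDet}.

\subsection{The beta invariant}
We refer to \cite{Ox} for matroids. Let $V\subset\C^N$ be a linear subspace of dimension $r$, with $1\le r\le N-1$. The restrictions to $V$ of the coordinate functions define a matroid $M(V)$ of rank $r$ on $\{1,\ldots,N\}$. The dual matroid is $M(V^\perp)$, where $V^\perp$ is the orthogonal of $V$ for the bilinear form $\sum x_iy_i$. We denote by $\PP(V)^\circ$ the set of points of $\PP(V)$ with no zero coordinate.

The beta invariant $\beta(M)$ was defined by Crapo \cite{Cr}. We use the following standard properties, which hold for $N\ge2$ (see \cite{Cr,BO}, and \cite{OT} for the first one):
\begin{enumerate}
\item[(B1)] $\chi(\PP(V)^\circ)=(-1)^{r-1}\beta(M(V))$;
\item[(B2)] $\beta(M)\ge0$, and $\beta(M)>0$ if and only if $M$ is connected;
\item[(B3)] a matroid and its dual have the same beta invariant;
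\item[(B4)] for any ordering of the ground set, $\beta(M)$ is the number of bases with internal activity $1$ and external activity $0$.
\end{enumerate}

\subsection{Realization spaces}
Let $\mathcal{M}(r,N)$ be the set of connected matroids of rank $r$ on $\{1,\ldots,N\}$. For $M\in\mathcal{M}(r,N)$, let
$$G_M=\{V\in\Gr(r,N)\mid M(V)=M\}.$$
The torus $T=(\C^*)^N/\C^*$ acts on $G_M$. Let us fix a basis of $M$ and write each $V\in G_M$, up to the order of the columns, as the row space of a matrix $(I_r\,|\,A)$. The support of $A$ is a bipartite graph which depends only on $M$, and it is connected because $M$ is. If we fix a spanning tree of this graph, there is a unique element of $T$ that makes the entries of $A$ along the tree equal to $1$. So the action is free and $G_M\simeq T\times R_M$, where $R_M=G_M/T$ is a variety, possibly empty. It is called the realization space of $M$.

Equivalently, $R_M$ is the set of $N$-tuples of points of $\PP^{r-1}$ with matroid $M$, modulo the free action of ${\rm PGL}_r$. When $M$ is uniform, we write $R_M=X(r,N)$. In particular $X(2,N)=M_{0,N}$, and $\chi(M_{0,N})=(-1)^{N-3}(N-3)!$.

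\section{ML degrees and beta invariants}

In this section $1\le r\le m$. Unless otherwise stated, we do not assume that $m\le n$.

\begin{definition}
{\rm For $n\ge0$, we set
$$A_r(m,n)=(-1)^{(r-1)(m-r)}\sum_{M\in\mathcal{M}(r,m+1)}\chi(R_M)\,\beta(M)^{n+1}.$$}
\end{definition}

Let $\sigma:\C^m\to\C$ be the sum of the coordinates, and let $H\subset\C^{m+1}$ be the hyperplane $x_1+\cdots+x_{m+1}=0$. The isomorphism $p\mapsto(p,-\sigma(p))$ from $\C^m$ to $H$ sends a subspace $L\subset\C^m$ to a subspace that we denote by $\widehat{L}$.

\begin{lemma}\label{Fibre}
Let $n\ge1$ and $L\in\Gr(r,m)$. Let $F_L$ be the set of matrices of $\Delta$ whose columns lie in $L$. Then
$$\chi(F_L)=(-1)^{nr-1}\beta(M(\widehat{L}))^n.$$
\end{lemma}

\begin{proof}
For $t\in\C$, let $L_t=L\cap(\C^*)^m\cap\sigma^{-1}(t)$. The set $L_0$ is stable under scalar multiplication, so it is the product of $\C^*$ with a variety and $\chi(L_0)=0$. If $t\ne0$, then $L_t$ is isomorphic to $\PP(\widehat{L})^\circ$. By (B1), its Euler characteristic is $a=(-1)^{r-1}\beta(M(\widehat{L}))$.

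Let us map a matrix of $F_L$ to the vector $(t_1,\ldots,t_n)$ of its column sums, which satisfies $\sum t_j=1$. The fibre over this vector is $L_{t_1}\times\cdots\times L_{t_n}$. Its Euler characteristic is $a^n$ if no $t_j$ vanishes, and $0$ otherwise. By inclusion and exclusion,
$$\chi\Big(\Big\{t\in(\C^*)^n \ \Big|\ \sum t_j=1\Big\}\Big)=\sum_{k=0}^{n-1}(-1)^k\binom{n}{k}=(-1)^{n-1}.$$
Fubini's theorem gives $\chi(F_L)=(-1)^{n-1}a^n$.
\end{proof}

\begin{lemma}\label{Base}
Let $M\in\mathcal{M}(r,m+1)$ and let $Y_M=\{L\in\Gr(r,m)\mid M(\widehat{L})=M\}$. Then
$$\chi(Y_M)=(-1)^{m-r}\beta(M)\,\chi(R_M).$$
\end{lemma}

\begin{proof}
We identify $Y_M$ with $\{V\in G_M\mid V\subset H\}$ and we project it to $R_M$. Since $T$ acts freely, the fibre over the class of $V\in G_M$ is $\{t\in T\mid tV\subset H\}$. The inclusion $tV\subset H$ means that $\sum t_ix_i=0$ for all $x\in V$. So the fibre is $\PP(V^\perp)^\circ$. Since $\dim V^\perp=m+1-r$, its Euler characteristic is $(-1)^{m-r}\beta(M)$ by (B1) and (B3). We conclude by Fubini's theorem.
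\end{proof}

Let $\varphi_r$ be the constructible function on $\Delta$ whose value at a matrix of rank $k$ is $\binom{m-k}{r-k}$. We keep the notation $d_r=r(m+n-r)-1$ even if $r>n$.

\begin{proposition}\label{Integral}
For all $n\ge1$, we have $\chi(\Delta,\varphi_r)=(-1)^{d_r}A_r(m,n)$.
\end{proposition}

\begin{proof}
Consider the variety
$$Z=\{(L,P)\in\Gr(r,m)\times\Delta\mid P\in F_L\}.$$
Over a matrix $P$ of rank $k$, the fibre of $Z\to\Delta$ is the set of $r$-planes that contain the column space of $P$. It is empty if $k>r$, and otherwise it is isomorphic to $\Gr(r-k,m-k)$. In both cases its Euler characteristic is $\varphi_r(P)$. Hence $\chi(Z)=\chi(\Delta,\varphi_r)$.

Now we project $Z$ to $\Gr(r,m)$. By Lemma \ref{Fibre} and (B2), only the subspaces $L$ with $M(\widehat{L})$ connected contribute. Using Lemma \ref{Base}, we find
$$\chi(Z)=(-1)^{nr-1}\sum_M\chi(Y_M)\beta(M)^n=(-1)^{nr-1+m-r}\sum_M\chi(R_M)\beta(M)^{n+1}.$$
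Finally $d_r+(r-1)(m-r)=nr-1+(2r-1)(m-r)$, so the signs agree.
\end{proof}

\begin{theorem}\label{Main}
For $1\le r\le m\le n$, we have
$$\ML_r(m,n)=(-1)^{(r-1)(m-r)}\sum_{M\in\mathcal{M}(r,m+1)}\chi(R_M)\,\beta(M)^{n+1}.$$
\end{theorem}

\begin{proof}
The function $\varphi_r$ vanishes outside $X_r$. Since $m\le n$, it is equal to $\Eu_{X_r}$ on $X_r$ by Theorem \ref{EuDet}. We apply Theorem \ref{Index} and Proposition \ref{Integral}.
\end{proof}

For $n<m$, the number $A_r(m,n)$ is a combination of ML degrees of matrices with fewer than $m$ rows.

\begin{corollary}\label{Reciprocity}
For $1\le n\le m$, we have
$$A_r(m,n)=\sum_{j=1}^{\min(r,n)}(-1)^{(r-j)(m+n+1)}\binom{m-n}{r-j}\ML_j(n,m).$$
\end{corollary}

\begin{proof}
By Theorem \ref{EuDet} applied to transposed matrices, the function $\Eu_{X_j}$, extended by zero to $\Delta$, takes the value $\binom{n-k}{j-k}$ at a matrix of rank $k$. Vandermonde's identity
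$$\binom{m-k}{r-k}=\sum_j\binom{m-n}{r-j}\binom{n-k}{j-k}$$
shows that $\varphi_r=\sum_{j=1}^{\min(r,n)}\binom{m-n}{r-j}\Eu_{X_j}$. We integrate this equality, using Theorem \ref{Index} and Proposition \ref{Integral}. It remains to note that $d_r-d_j=(r-j)(m+n-r-j)$ has the parity of $(r-j)(m+n+1)$.
\end{proof}

\begin{remark}\label{Duality}
{\rm The map $V\mapsto V^\perp$ identifies the realization spaces of a matroid and of its dual, and $(r-1)(m-r)$ is invariant under $r\mapsto m+1-r$. So Theorem \ref{Main} and (B3) give another proof of the theorem of Draisma and Rodriguez \cite{DR}:
$$\ML_r(m,n)=\ML_{m+1-r}(m,n) \quad\hbox{for } m\le n.$$}
\end{remark}

For computations it is better to sum over simple matroids. Let $S(N,s)$ be the number of partitions of a set with $N$ elements into $s$ blocks, and let
$$P_{r,s}(k)=\sum_{M\in\mathcal{M}(r,s),\ M\ {\rm simple}}\chi(R_M)\,\beta(M)^k.$$

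\begin{corollary}\label{Simple}
For $r\ge2$ and $n\ge0$, we have
$$A_r(m,n)=(-1)^{(r-1)(m-r)}\sum_{s=r+1}^{m+1}S(m+1,s)\,P_{r,s}(n+1).$$
\end{corollary}

\begin{proof}
A connected matroid of rank $r$ is given by the partition of its ground set into parallel classes, together with a simple connected matroid of rank $r$ on the set of classes. Passing to the latter changes neither $R_M$ nor $\beta(M)$.
\end{proof}

For $r=2$, a simple matroid on $s$ elements is uniform, with beta invariant $s-2$. Thus the case solved by Rodriguez and Wang \cite{RW} takes the form
\begin{equation}\label{RankTwo}
\ML_2(m,n)=\sum_{s=3}^{m+1}(-1)^{m+1-s}(s-3)!\,S(m+1,s)\,(s-2)^{n+1} \qquad (m \le n).
\end{equation}
For example, $\ML_2(3,n)=2^{n+1}-6$.

\section{ML degrees and configurations in general position}

In this section we fix $m$ and $r$ and we study the dominant term in Theorem \ref{Main}. We must identify it and check that its coefficient is not zero.

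\begin{lemma}\label{MaxBeta}
Let $M\in\mathcal{M}(r,N)$, with $1\le r\le N-1$. Then $\beta(M)\le\binom{N-2}{r-1}$, with equality if and only if $M$ is uniform.
\end{lemma}

\begin{proof}
Order the ground set, and let $a<b$ be its two smallest elements. A basis counted in (B4) contains $a$, since otherwise $a$ would be externally active. It does not contain $b$, since otherwise both $a$ and $b$ would be internally active. This gives the inequality. If $M$ is uniform, all the $r$-subsets that contain $a$ and not $b$ are counted. Conversely, if equality holds then all these subsets are bases. Since the order is arbitrary, $M$ is then uniform.
\end{proof}

The proof of the next lemma uses the soft limits of \cite{CUZ,ABFKST}.

\begin{lemma}\label{Positive}
For $N\ge r+1$, we have $(-1)^{(r-1)(N-r-1)}\chi(X(r,N))>0$.
\end{lemma}

\begin{proof}
If $r=1$ or $N=r+1$, then $X(r,N)$ is a point. Let $r\ge2$. We normalize the first $r+1$ points to be $e_1,\ldots,e_r,e_1+\cdots+e_r$, and the other ones to have first coordinate $1$. Then $X(r,N)$ is the open subset of $\C^{(r-1)(N-r-1)}$ where no maximal minor $p_I$ vanishes. Up to sign, the coordinates are among these minors, so the minors embed $X(r,N)$ as a smooth closed subvariety of a torus. By Theorem \ref{Index}, we have to prove that its ML degree is positive. Since a non-degenerate critical point persists under perturbation, it is enough to find one function $\sum u_I\log p_I$ that has such a point.

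We argue by induction on $N$. Let $f$ be such a function on $X(r,N)$, with a non-degenerate critical point $x_0$. The fibre of $X(r,N+1)\to X(r,N)$ over $x_0$ is the complement of an arrangement in $\PP^{r-1}$. This arrangement contains the hyperplanes $y_i=0$ and $y_i=y_j$, whose matroid is that of the complete graph on $r+1$ vertices. Hence its matroid is connected of rank $r$. By (B1), (B2) and Theorem \ref{Index}, a generic function $g=\sum_{I\ni N+1}u_I\log p_I$ has a non-degenerate critical point $y_0$ on this fibre.

For $\epsilon\ne0$, the critical points of $f(x)+\epsilon g(x,y)$ are the solutions of
$$\partial_xf+\epsilon\,\partial_xg=0,\qquad\partial_yg=0.$$
For $\epsilon=0$, the point $(x_0,y_0)$ solves this system, and the Jacobian matrix there is block triangular and invertible. The implicit function theorem gives a non-degenerate critical point for small $\epsilon\neq0$.
\end{proof}

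\begin{theorem}\label{Asymptotic}
Let $1\le r\le m$ and $B=\binom{m-1}{r-1}$. There are unique integers $c_1,\ldots,c_B$ such that
$$\ML_r(m,n)=\sum_{b=1}^Bc_b\,b^{n+1}\quad\hbox{for all } n\ge m.$$
Moreover $c_B=|\chi(X(r,m+1))|>0$, and so, as $n\to\infty$,
$$\ML_r(m,n)\sim|\chi(X(r,m+1))|\,\binom{m-1}{r-1}^{n+1}.$$
\end{theorem}

\begin{proof}
We group the terms of Theorem \ref{Main} according to the value of $\beta(M)$, and we apply the two previous lemmas. The coefficients are unique because a Vandermonde matrix is invertible.
\end{proof}

\begin{corollary}
The sequence $(\ML_r(m,n))_{n\ge m}$ satisfies the linear recurrence with characteristic polynomial $\prod_{b=1}^B(x-b)$. Furthermore, if we write $\prod_{b=1}^{B-1}(x-b)=\sum_ia_ix^i$, then
$$|\chi(X(r,m+1))|=\frac{1}{B^m\,B!}\sum_{i=0}^{B-1}a_i\,\ML_r(m,m+i).$$
\end{corollary}

\begin{proof}
The first statement is clear. The sum in the second one is equal to $c_BB^{m+1}(B-1)!$.
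\end{proof}

\section{Matrices of rank three}

We write $P_s=P_{3,s}$. The Euler characteristics of small realization spaces of rank three have been studied in \cite{CUZ,ABFKST}, in particular by forgetting one point at a time. We derive in this way the values that we need, with the exception of $\chi(X(3,8))$, which we quote.

A realization of a simple matroid $M$ of rank three is a configuration of $s$ distinct points in $\PP^2$. By a line of $M$ we mean a line through at least two of these points, and by a $k$-line one that contains exactly $k$ of them. The matroid is connected unless it has an $(s-1)$-line.

The complement of $t\ge3$ distinct lines in $\PP^2$ has Euler characteristic
\begin{equation}\label{Lines}
3-2t+\sum_p(t_p-1)=\binom{t-2}{2}-\sum_p\binom{t_p-1}{2},
\end{equation}
where $p$ runs over the intersection points and $t_p$ is the number of lines through $p$. Applying this to the dual arrangement of a configuration, we get
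\begin{equation}\label{Beta}
\beta(M)=\binom{s-2}{2}-\sum_\ell\binom{|\ell|-1}{2},
\end{equation}
where $\ell$ runs over the lines of $M$.

\begin{lemma}\label{Long}
Let $M$ be a simple connected matroid of rank three.
\begin{enumerate}
\item Suppose that exactly two points, or exactly three non-collinear points, lie outside a line $\ell$. Let $t$ be the number of distinct points of $\ell$ that belong to the configuration or to a line joining two of the outside points. Then $R_M\simeq M_{0,t}$.
\item Suppose that the points lie on two lines, which carry respectively $p \ge 2$ and $q \ge 2$ points other than their intersection. Then $R_M\simeq M_{0,p+1}\times M_{0,q+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), send $\ell$ to infinity. The transformations that fix $\ell$ pointwise are the translations and the homotheties. They act simply transitively on the pairs of distinct points with a given direction, and on the triangles whose sides have three given distinct directions. For (2), the stabilizer of the two lines is the product of the affine groups of these lines, their intersection being the point at infinity of each.
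\end{proof}

Let $M$ be simple and connected, with $s\le6$ points and $t$ lines. We set
$$e(M)=\binom{t-2}{2}-\sum_{i=1}^s\binom{t_i-1}{2},$$
where $t_i$ is the number of lines through the $i$-th point. A matching of $M$ is a set $\mu$ of three $2$-lines, no two of which share a point of the configuration. There is none if $s<6$. We denote by $M_\mu$ the matroid obtained by adding a seventh point on the three lines of $\mu$.

\begin{lemma}\label{AddPoint}
If $M'$ is obtained from $M$ by adding a point on no line of $M$, then
$$\chi(R_{M'})=e(M)\chi(R_M)-\sum_\mu\chi(R_{M_\mu}).$$
If $M'$ is obtained by adding a point on a $2$-line $ab$ and on no other line, then
$$\chi(R_{M'})=-u\,\chi(R_M)+\sum_{\mu\ni ab}\chi(R_{M_\mu}),$$
where $u$ is the number of lines of $M$ that contain neither $a$ nor $b$.
\end{lemma}

\begin{proof}
Two lines of $M$ that meet outside the configuration share no point of the configuration. Since $s\le6$, a point outside the configuration lies on at most three lines, and if it lies on three, they form a matching. The locus of $R_M$ where the lines of $\mu$ are concurrent is therefore isomorphic to $R_{M_\mu}$.

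We apply Fubini's theorem to $R_{M'}\to R_M$. In the first case, the fibre is the complement of the lines of $M$. By (\ref{Lines}), its Euler characteristic is $e(M)$ minus the number of concurrent matchings. In the second case, the fibre is the line $ab$ minus $a$, $b$ and the traces of $u$ lines. Its Euler characteristic is $-u$ plus the number of concurrent matchings that contain $ab$.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{c|c|l|r|r|l}
$s$ & type & lines with at least three points & labellings & $\beta$ & $\chi(R_M)$\\ \hline
4 & & none & 1 & 1 & $1$\\ \hline
5 & & none & 1 & 3 & $2\cdot1=2$\\
 & & 125 & 10 & 2 & $-1\cdot1=-1$\\
 & & 123, 145 & 15 & 1 & $1$\\ \hline
6 & & none & 1 & 6 & $13\cdot2=26$\\
 & & 123 & 20 & 5 & $6\cdot(-1)=-6$\\
 & & 123, 145 & 90 & 4 & $2\cdot1=2$\\
 & & 123, 456 & 10 & 4 & $-1\cdot(-1)=1$\\
 & & 123, 145, 246 & 120 & 3 & $-1\cdot1=-1$\\
 & & 123, 145, 246, 356 & 30 & 2 & $1$\\
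 & & 1234 & 15 & 3 & $2$\\
 & & 1234, 156 & 60 & 2 & $-1$\\ \hline
7 & a & 123, 145, 246, 167, 257, 347 & 210 & 4 & $1$\\
 & b & 123, 145, 246, 356, 167 & 630 & 5 & $-2\cdot1+0=-2$\\
 & c & 123, 456, 147, 257, 367 & 420 & 5 & $-1$\\
 & & 123, 145, 246, 356 & 210 & 6 & $4\cdot1-0=4$\\
 & d & 123, 145, 246, 167 & 840 & 6 & $-3\cdot(-1)+\chi_{\rm a}=4$\\
 & e & 123, 456, 147, 257 & 1260 & 6 & $2$\\
 & f & 123, 145, 167 & 105 & 7 & $-4\cdot2+2\chi_{\rm b}=-12$\\
 & & 123, 145, 246 & 840 & 7 & $9\cdot(-1)-\chi_{\rm a}=-10$\\
 & & 123, 456, 147 & 630 & 7 & $-4\cdot1+2\chi_{\rm c}=-6$\\
 & & 123, 456 & 70 & 8 & $18\cdot1-6\chi_{\rm c}=24$\\
 & & 123, 145 & 315 & 8 & $17\cdot2-2\chi_{\rm b}=38$\\
 & & 123 & 35 & 9 & $28\cdot(-6)-6\chi_{\rm d}=-192$\\
 & & none & 1 & 10 & $42\cdot26-15\chi_{\rm f}=1272$\\
 & & 1234 & 35 & 7 & $24$\\
 & & 1234, 156 & 420 & 6 & $-6$\\
 & & 1234, 156, 257 & 1260 & 5 & $2$\\
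 & & 1234, 156, 257, 367 & 840 & 4 & $-1$\\
 & & 1234, 567 & 35 & 6 & $-2$\\
 & & 1234, 1567 & 70 & 4 & $1$\\
 & & 12345 & 21 & 4 & $-6$\\
 & & 12345, 167 & 105 & 3 & $2$
\end{tabular}
\medskip
\caption{Simple connected matroids of rank three on at most seven points that are realizable over $\C$.}\label{Tab}
\end{table}

\begin{proposition}\label{Small}
We have $P_4(k)=1$ and
\begin{align*}
P_5(k)={}&2\cdot3^k-10\cdot2^k+15,\\
P_6(k)={}&26\cdot6^k-120\cdot5^k+190\cdot4^k-90\cdot3^k-30\cdot2^k,\\
P_7(k)={}&1272\cdot10^k-6720\cdot9^k+13650\cdot8^k-12600\cdot7^k\\
&+4130\cdot6^k+840\cdot5^k-686\cdot4^k+210\cdot3^k.
\end{align*}
\end{proposition}

\begin{proof}
Up to isomorphism, there are $2$, $4$, $9$ and $23$ simple matroids of rank three on $4$, $5$, $6$ and $7$ points \cite{BCH}. For each $s$, one of them is disconnected. The Fano matroid has no complex realization, because the three diagonal points of a complex quadrangle are not collinear. The others are listed in Table \ref{Tab}, with their numbers of labellings $s!/|{\rm Aut}(M)|$ and their beta invariants (\ref{Beta}). Let us justify the last column.

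The entries that display a computation come from Lemma \ref{AddPoint}, applied after deleting the point $s$. There $\chi_{\rm a},\ldots,\chi_{\rm f}$ are the Euler characteristics of the named types, and the terms $0$ come from the Fano matroid. The matroids with a line of at least four points are covered by Lemma \ref{Long}. The three remaining matroids with $s\le6$ consist of a quadrangle and at most two of its diagonal points, so $R_M$ is a point. The same holds for type a, which is a quadrangle with its three diagonal points.

For type c, we take $1,2,4,5$ as a projective frame. This determines $7$. The point $3$ is any point of the line $12$ other than $1$, $2$ and $12\cap45$, and it determines $6$. So $\chi_{\rm c}=-1$. Finally, adding the point $14\cap25$ to a configuration with lines $123$, $456$ produces type c or type e. Hence $\chi_{\rm c}+\chi_{\rm e}=1$ and $\chi_{\rm e}=2$.

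The formulas follow by adding up the rows.
\end{proof}

\begin{theorem}\label{FiveSix}
Let $k=n+1$. For $n\ge5$, we have
$$\ML_3(5,n)=26\cdot6^k-120\cdot5^k+190\cdot4^k-60\cdot3^k-180\cdot2^k+290.$$
For $n\ge6$, both $\ML_3(6,n)$ and $\ML_4(6,n)$ are equal to
\begin{align*}
&1272\cdot10^k-6720\cdot9^k+13650\cdot8^k-12600\cdot7^k+4676\cdot6^k\\
&\qquad-1680\cdot5^k+3304\cdot4^k-1400\cdot3^k-2030\cdot2^k+2450.
\end{align*}
\end{theorem}

\begin{proof}
By Corollary \ref{Simple}, $A_3(5,n)$ and $A_3(6,n)$ are the values at $k$ of $P_6+15P_5+65P_4$ and $P_7+21P_6+140P_5+350P_4$. We apply Proposition \ref{Small}, Theorem \ref{Main} and Remark \ref{Duality}.
\end{proof}

For $m=7$, Corollary \ref{Reciprocity} allows us to avoid the full list of matroids on eight points. We only need those with a small beta invariant, and one more linear relation. Let us write $P_8(k)=\sum_{b=1}^{15}p_b\,b^k$.

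\begin{lemma}\label{Low}
We have $p_1=p_2=p_3=0$ and
$$p_4=-1008,\qquad p_5=672,\qquad p_6=7840,\qquad p_7=-58800.$$
\end{lemma}

\begin{proof}
By (\ref{Beta}), we must find the connected configurations of eight points such that $\sum_\ell\binom{|\ell|-1}{2}\ge8$. Note that eight points carry at most two $4$-lines. The first two cases below use Lemma \ref{Long}.

{\it There is a $6$-line} ($28$ choices). If the two other points span a $2$-line, then $\beta=5$ and the contribution is $28\cdot24=672$. If they span a $3$-line, then $\beta=4$ and the contribution is $28\cdot6\cdot(-6)=-1008$.

{\it There is a $5$-line} ($56$ choices). Suppose that the three other points form a triangle, $j$ sides of which are $3$-lines. Then $\beta=9-j$ and $R_M\simeq M_{0,8-j}$. There are $60$ possibilities for $j=2$, and $60$ for $j=3$. They contribute $-20160$ to $p_7$ and $6720$ to $p_6$. If the three points are collinear, then $\beta\le7$ only if they lie on a $4$-line. In this case $\beta=6$ and the contribution is $56\cdot5\cdot(-2)=-560$.

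{\it There are two $4$-lines.} If they share no point of the configuration, then $\beta=9$. So they share one ($560$ choices). Each $3$-line passes through the eighth point, and we need two of them ($18$ choices, $\beta=7$) or three ($6$ choices, $\beta=6$). Deleting the common point identifies $R_M$ with the realization space of type e or type c. The contributions are $20160$ to $p_7$ and $-3360$ to $p_6$.

{\it There is exactly one $4$-line $\ell$, and no longer line} ($70$ choices). We need at least five $3$-lines. If three of the four points outside $\ell$ were collinear, there would be at most four. So these points form a quadrangle, which we take as a projective frame. At least five of its six sides must meet $\ell$ in points of the configuration. Hence $\ell$ contains one or two diagonal points.

The lines through a given diagonal point that avoid the vertices and the two other diagonal points form a set of Euler characteristic $-2$. On such a line, the four points must be the diagonal point and three of the four other traces of the sides. This gives five $3$-lines, and Euler characteristic $3\cdot(-2)\cdot4\cdot4!=-576$. On each of the three lines through two diagonal points, the sides have four traces. Taking all of them gives six $3$-lines, and $3\cdot4!=72$ configurations. Taking the two diagonal points, one other trace and a point that is not a trace gives five $3$-lines, and Euler characteristic $3\cdot2\cdot(-2)\cdot4!=-288$. The contributions are $70\cdot72=5040$ to $p_6$ and $70\cdot(-864)=-60480$ to $p_7$.

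{\it All lines have at most three points.} Each point lies on at most three $3$-lines, so we need exactly eight of them, forming a configuration $(8_3)$. This is the M\"obius--Kantor configuration, which has $48$ automorphisms and two complex realizations (see \cite{Gr}). It contributes $2\cdot8!/48=1680$ to $p_7$.

Adding these contributions gives the result.
\end{proof}

\begin{lemma}\label{AtOne}
We have $P_8(1)=-804$.
\end{lemma}

\begin{proof}
Let $W$ be the set of $V\in\Gr(3,8)$ that contain $(1,\ldots,1)$ and are contained in none of the hyperplanes $x_i=x_j$. For a subspace containing $(1,\ldots,1)$, the last condition means that $M(V)$ is simple. The subspaces that contain $(1,\ldots,1)$ and lie in a given $j$-dimensional intersection of these hyperplanes form a Grassmannian $\Gr(2,j-1)$. Let $s(8,j)$ denote the signed Stirling numbers of the first kind. M\"obius inversion on the lattice of partitions gives
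$$\chi(W)=\sum_{j=3}^8s(8,j)\binom{j-1}{2}=-13132+20307-11760+3220-420+21=-1764.$$
If $M$ is simple and connected then, as in Lemma \ref{Base}, the fibre of $W\cap G_M\to R_M$ over the class of $V$ is isomorphic to $\PP(V)^\circ$. So these matroids contribute $P_8(1)$ to $\chi(W)$. If $M(V)$ is disconnected, then it has a unique coloop $i$. In this case $V$ is spanned by $(1,\ldots,1)$, $e_i$ and a vector whose seven other coordinates are distinct and well defined up to an affine transformation. These subspaces form eight copies of $M_{0,8}$. Hence $P_8(1)=-1764+8\cdot120=-804$.
\end{proof}

\begin{theorem}\label{Seven}
Let $n\ge7$ and $k=n+1$. Both $\ML_3(7,n)$ and $\ML_5(7,n)$ are equal to
\begin{align*}
&188112\cdot15^k-1189440\cdot14^k+3097920\cdot13^k-4191600\cdot12^k\\
&\quad+2965200\cdot11^k-765744\cdot10^k-426580\cdot9^k+602616\cdot8^k-411600\cdot7^k\\
&\quad+130396\cdot6^k-7728\cdot5^k+30324\cdot4^k-15960\cdot3^k-18480\cdot2^k+17451.
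\end{align*}
\end{theorem}

\begin{proof}
By Corollary \ref{Simple}, for all $n\ge0$ we have
$$A_3(7,n)=(P_8+28P_7+266P_6+1050P_5+1701P_4)(n+1)=\sum_{b=1}^{15}c_b\,b^{n+1}.$$
Proposition \ref{Small} and Lemma \ref{Low} give the stated values of $c_1,\ldots,c_7$. By Lemma \ref{MaxBeta}, $c_{15}=\chi(X(3,8))$. This number is $188112$, as was found in \cite{CUZ} and proved in \cite{ABFKST}.

To determine $c_8,\ldots,c_{14}$, we compute $A_3(7,n)$ for $0\le n\le6$. Lemma \ref{AtOne} gives
$$A_3(7,0)=-804+28\cdot106+266\cdot(-14)+1050+1701=1191.$$
For $1\le n\le6$ we use Corollary \ref{Reciprocity}. We have $\ML_1(n,7)=1$, and the other ML degrees that occur are given by (\ref{RankTwo}), Remark \ref{Duality} and Theorem \ref{FiveSix}:
$$\begin{array}{c|rrrrrr}
n&1&2&3&4&5&6\\ \hline
\ML_2(n,7)&&1&250&10587&212936&2865245\\
\ML_3(n,7)&&&1&10587&8807406&1703003410\\
A_3(7,n)&15&15&-993&42351&8381535&1705868655
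\end{array}$$
We obtain seven linear equations for $c_8,\ldots,c_{14}$, whose matrix $(b^{n+1})$ is invertible. Substitution shows that the stated values satisfy them. We conclude by Theorem \ref{Main} and Remark \ref{Duality}.
\end{proof}

Together with (\ref{RankTwo}) and Remark \ref{Duality}, the last two theorems give $\ML_r(m,n)$ in closed form for all $m\le7$ and $n\ge m$, except when $(m,r)=(7,4)$. For square matrices, we obtain the following values.

\begin{corollary}
We have
$$\ML_3(5,5)=61326,\qquad\ML_3(6,6)=56475602,\qquad\ML_3(7,7)=140169475167.$$
\end{corollary}

The first one agrees with the numerical result of \cite{HRS}.

\end{document}
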